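# Decrease of the kurtosis in the defocusing Nonlinear Schrödinger equation: a bound without closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider incoherent waves ruled by the defocusing Nonlinear Schrödinger equation in one, two and three dimensions. The known identity between the kurtosis and the spectral bandwidth determines neither of them. We prove a second relation, an inequality between their time averages; together, the two bound the kurtosis in terms of the initial data. No closure, integrability or relaxation to equilibrium is assumed, and the error term is explicit and independent of the size of the system. In two dimensions a narrow-band Gaussian field, whose initial kurtosis is 2, has a long-time averaged kurtosis of at most $2^{2/3}\simeq1.59$, and its spectrum must broaden to a fixed fraction of the inverse healing length. We also bound a moment of order higher than four.

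---

A superposition of many linear waves with random phases has Gaussian statistics, and the kurtosis $\kappa$ of its amplitude equals 2. Nonlinearity correlates the modes and changes the weight of the tails of the Probability Density Function (PDF). Predictions of this change usually rest on a quasi-Gaussian closure, which requires weak nonlinearity [1,2]. For the Nonlinear Schrödinger (NLS) equation, Onorato, Proment, El, Randoux and Suret [3] found an exact identity between $\kappa$ and the spectral bandwidth $\Omega$. In the defocusing regime it says that the kurtosis falls if the spectrum broadens. As they pointed out, the identity is not closed: it does not say how much the spectrum broadens, or whether it does.

Later progress concerns mostly the integrable one-dimensional equation. There the early evolution has been computed [4], and the late statistics have been obtained from soliton gas theory [5,6] and from generalized Gibbs ensembles [7], by assuming the form of the late state. In two and three dimensions these tools are unavailable, and the evolution has been studied by simulations and by wave turbulence theory [8,9]. To our knowledge, it has not been proved that the kurtosis must drop by a finite amount.

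In this Letter we prove that, in $d\le3$ dimensions, long-time averages obey

$$
\overline{\Omega^2}\;\ge\;\frac{d\,\alpha N}{4}\,\bar\kappa\left(\bar\kappa^{1/d}-1\right),\tag{1}
$$

where $\alpha$ is the nonlinear coefficient and $N$ the mean intensity. The precise statement is Eq. (19). It holds at any strength of the nonlinearity, and the size of the system may be sent to infinity first.

The closest earlier result is Serre's inequality for divergence-free positive tensors [10]. For a classical gas it controls the space-time integral of the pressure times the density to the power $1/d$. It does not apply here, because the Schrödinger mass-momentum tensor is not positive, as noted in [10]. We follow Serre in using optimal transport. What we add is a virial functional that controls the quantum pressure and remains bounded per unit volume in an infinite random field. We first explain the mechanism in one dimension, then treat the general case, and finally turn to random-phase initial conditions.

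*The model.* We consider

$$
i\partial_tA=-\Delta A+\alpha|A|^2A,\qquad\alpha>0,\tag{2}
$$

in a periodic box of side $L$. For $d\le3$, smooth data give smooth solutions for all times [11]. The intensity $\rho=|A|^2$ and the current $j=2\,\mathrm{Im}(A^*\nabla A)$ satisfy

$$
\partial_t\rho+\nabla\!\cdot j=0,\qquad\partial_tj+\nabla\!\cdot\Pi=0,\qquad
\Pi=4\,\mathrm{Re}(\nabla A^*\!\otimes\nabla A)-\nabla^2\rho+\alpha\rho^2\,\mathbb 1,\tag{3}
$$

where $\nabla^2$ is the Hessian. We write $\langle\cdot\rangle$ for the average over the box, and set $K=\langle|\nabla A|^2\rangle$ and $U=\langle\rho^2\rangle$. Both $\langle\rho\rangle$ and $H=K+\alpha U/2$ are conserved, and $\langle\mathrm{tr}\,\Pi\rangle=4K+d\alpha U$.

Take any ensemble of smooth initial data, with expectation $\mathbb E$, such that $\mathbb EH<\infty$ and $N=\mathbb E\langle\rho\rangle>0$. The kurtosis is $\kappa=\mathbb EU/N^2\ge1$ and the bandwidth is given by $\Omega^2=\mathbb EK/N$. The identity of [3] reads

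$$
\kappa(t)+\frac{2\Omega(t)^2}{\alpha N}=\kappa_0+\frac{2\Omega_0^2}{\alpha N}\equiv\mathcal E .\tag{4}
$$

By itself it gives only $\kappa\le\mathcal E$. An overbar will denote the combined ensemble and time average

$$
\bar f=\mathbb E\,\frac1{T^2}\int_{-T}^{T}(T-|t|)\,f(t)\,dt .\tag{5}
$$

*One-dimensional case.* Let $n=\langle\rho\rangle>0$, solve $\varphi_{xx}=\rho/n-1$ with $\varphi$ periodic, and put $M=\langle j\varphi_x\rangle$. Since $\varphi_{xt}=-(j-\langle j\rangle)/n$ and $\rho\Pi=j^2+\rho_x^2-\rho\rho_{xx}+\alpha\rho^3$, we find

$$
n\frac{dM}{dt}=\alpha\langle\rho^3\rangle+2\langle\rho_x^2\rangle+\langle j\rangle^2-n(4K+\alpha U).\tag{6}
$$

This is a periodic form of the interaction virial identity of [12,13]. The conservation laws bound $M$, so the left side vanishes in a long-time average. If $n=N$ in every realization, the inequality $U^2\le n\langle\rho^3\rangle$ then gives (1) with $d=1$. Physically, a nonuniform intensity produces a nonuniform pressure, which can persist only in the presence of kinetic stress.

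This argument has two defects. The bound on $M$ grows with $L$, and so does the averaging time that it requires. Moreover, for $d>1$ the choice $\Delta\varphi=\rho/n-1$ leaves terms without a sign. The following construction removes both.

*Two- and three-dimensional case.* The derivation has five steps and also covers $d=1$. In the first three the realization is fixed. To deal with zeros of $A$ we use $r=\rho+\epsilon$, with $\epsilon>0$. It still satisfies $\partial_tr+\nabla\cdot j=0$.

(i) We first define the virial. For two densities with the same mean, let $W(r,\sigma)$ be their quadratic Wasserstein distance: $W^2$ is the least cost, per unit volume, of moving $r$ onto $\sigma$ when the cost is the squared displacement. Let

$$
h(\sigma)=\sigma\ln\frac\sigma N-\sigma+N+\frac{(\sigma-N)^2}{2N},\qquad
\frac{(\sigma-N)^2}{2N}\le h(\sigma)\le\frac{3(\sigma-N)^2}{2N}.\tag{7}
$$

For a parameter $\tau>0$, set

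$$
F(t)=\min_{\sigma\ge0,\ \langle\sigma\rangle=\langle r\rangle}\Big\{\tfrac12W^2\big(r(t),\sigma\big)+\tau\langle h(\sigma)\rangle\Big\}\ \ge0.\tag{8}
$$

Such penalized distances come from the theory of diffusion equations [14]. Here the penalty allows $\sigma$ to be only approximately uniform, so that mass need not be carried across the whole box.

To find the minimizer we use the dual argument of [15]. The derivative $h'=\ln(\sigma/N)+\sigma/N-1$ is an increasing bijection from $(0,\infty)$ to $\mathbb R$. The Legendre transform $\hat h$ is therefore smooth, increasing, bounded below and superlinear at $+\infty$. For continuous periodic $\psi$, define

$$
\psi^c(x)=\min_y\big[\tfrac12|x-y|^2-\psi(y)\big],\qquad
D(\psi)=\langle r\psi^c\rangle-\tau\langle\hat h(-\psi/\tau)\rangle .
$$

For every admissible $\sigma$ we have

$$
\tfrac12W^2(r,\sigma)\ge\langle r\psi^c\rangle+\langle\sigma\psi\rangle,\qquad
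\tau h(\sigma)+\sigma\psi\ge-\tau\hat h(-\psi/\tau),
$$

so $D(\psi)$ is a lower bound for the braces in (8). Replacing $\psi$ by $\psi^{cc}\ge\psi$ does not lower $D$. The functions $\psi^{cc}$ have a common Lipschitz constant, and on them $D\to-\infty$ when the mean tends to $\pm\infty$. Hence $D$ has a Lipschitz maximizer $\psi=\psi^{cc}$.

Let $Y(x)=x-\nabla\psi^c(x)$ be the minimizing point in the definition of $\psi^c$; it is unique for almost every $x$. Varying $\psi$ in a direction $\chi$ gives $\langle r\chi(Y)\rangle=\langle\sigma\chi\rangle$, where $\sigma>0$ is defined by

$$
\tau h'(\sigma)=-\psi.\tag{9}
$$

Thus $Y$ carries $r$ onto $\sigma$ and both inequalities above become equalities. It follows that $\sigma$ minimizes (8) and that $Y$ is the optimal map.

We now use the following regularity theorem [16]. If two positive densities on a flat torus are of class $C^{k,a}$, with $k\ge0$ and $0<a<1$, then the optimal map is a diffeomorphism and its potentials $\psi,\psi^c$ are of class $C^{k+2,a}$. By (9), $\sigma$ is positive and Lipschitz. Applying the theorem and (9) in turn shows that $\sigma$, $\psi$ and $\varphi=-\psi^c$ are smooth.

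The matrix $B=\nabla Y=\mathbb 1+\nabla^2\varphi$ is symmetric and positive definite. Conservation of mass and differentiation of $\nabla\psi(Y)=Y-x$ give

$$
\sigma(Y)\det B=r,\qquad(\nabla^2\psi)(Y)=\mathbb 1-B^{-1}.\tag{10}
$$

(ii) Next we control the quantum pressure, by showing that

$$
Q\equiv-\langle r\,B:\nabla^2\ln r\rangle\ \ge\ -\frac{4d}{27\tau}\langle r\rangle.\tag{11}
$$

As in the regularity theory of optimal transport [17], we differentiate (10) twice. Put $V=-\ln\sigma$, let $B^{ij}$ be the entries of $B^{-1}$, and sum over repeated indices. The cofactor matrix of $B$ is divergence free, so

$$
\mathcal Lf\equiv B^{ij}\partial_i\partial_jf-(\partial_iV)(Y)\,\partial_if=r^{-1}\partial_i\big(rB^{ij}\partial_jf\big).
$$

From $\ln r=\ln\det B-V(Y)$ and the symmetry of $\partial_kB_{ij}$ in all its indices,

$$
\partial_k\partial_l\ln r=\mathcal LB_{kl}-\mathrm{tr}\big(B^{-1}\partial_kB\,B^{-1}\partial_lB\big)-\big(B\,\nabla^2V(Y)\,B\big)_{kl}.
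$$

Multiplying by $-rB_{kl}$ and integrating by parts, we get

$$
Q=\Big\langle r\Big[B^{ij}\,\mathrm{tr}(\partial_iB\,\partial_jB)+B_{kl}\,\mathrm{tr}\big(B^{-1}\partial_kB\,B^{-1}\partial_lB\big)+\mathrm{tr}\big(B^3\,\nabla^2V(Y)\big)\Big]\Big\rangle .
$$

Each of the first two terms contracts a positive matrix with a Gram matrix, and is nonnegative.

For the third term, (9) shows that $V$ is a function of $\psi$ with derivative $V'=[\tau(1+\sigma/N)]^{-1}$. This lies between $0$ and $1/\tau$, and it increases with $\psi$ because $\sigma$ decreases. Hence $\nabla^2V\ge V'\nabla^2\psi$ as matrices. By (10), the third term is at least $V'\sum_i(b_i^3-b_i^2)$, where $b_i>0$ are the eigenvalues of $B$. Since $b^3-b^2\ge-4/27$ for $b>0$, (11) follows.

(iii) We now bound the second time derivative of $F$. Fix a time $t_0$, with its $\sigma$ and $Y$. Let $X_t$ be the flow of the smooth velocity $u=j/r$, with $X_{t_0}(x)=x$. It carries $r(t_0)$ onto $r(t)$, so that

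$$
F(t)\le F_+(t)\equiv\tfrac12\big\langle r(t_0)\,|X_t-Y|^2\big\rangle+\tau\langle h(\sigma)\rangle,
$$

with equality at $t_0$. This is the usual comparison behind the semiconcavity of $W^2$ [18]. By (3), $r(\partial_tu+u\cdot\nabla u)=-\nabla\cdot S$, where $S=\Pi-j\otimes j/r$. Using $Y-x=\nabla\varphi$, we obtain

$$
F_+''(t_0)=\langle|j|^2/r\rangle-\langle S:\nabla^2\varphi\rangle=4K+d\alpha U-\langle S:B\rangle.\tag{12}
$$

For every real vector $\xi$,

$$
(\xi\cdot j)^2+(\xi\cdot\nabla\rho)^2=4\rho\,|\xi\cdot\nabla A|^2\le4r\,|\xi\cdot\nabla A|^2 .
$$

Therefore $S\ge-r\nabla^2\ln r+\alpha\rho^2\mathbb 1$ as matrices. Inserting this in (12), and using (10), (11) and $\mathrm{tr}B\ge d(\det B)^{1/d}$, we arrive at

$$
F_+''(t_0)\le4K+d\alpha U-d\alpha G+\frac{4d\langle r\rangle}{27\tau},\qquad
G=\Big\langle\rho^2\Big(\frac r{\sigma(Y)}\Big)^{1/d}\Big\rangle.\tag{13}
$$

The same flow, together with $\langle|j|^2/r\rangle\le4K\le4H$, gives

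$$
W\big(r(t),r(t')\big)\le2\sqrt H\,|t-t'|.\tag{14}
$$

In particular $F$ is continuous.

Let $G_-(t)\le G(t)$ be any continuous function, and let $g(t)$ be the right side of (13) with $G_-$ in place of $G$. At every point, $f(t)=F(t)-\int_0^t(t-t')g(t')\,dt'$ is touched from above by a $C^2$ function whose second derivative there is nonpositive. This makes $f$ concave. Indeed, suppose that $f$ fell below its chord on some interval $[t_1,t_2]$. For small $\eta>0$, the difference $f-\text{chord}+\eta(t-t_1)(t_2-t)$ would have an interior minimum, where the touching function would have second derivative at least $2\eta$.

From $f(T)+f(-T)\le2f(0)$ and $F\ge0$ we deduce $\int_{-T}^T(T-|t|)\,g\,dt\ge-2F(0)$. After averaging over the ensemble,

$$
d\alpha\,\overline{G_-}\le4\bar K+d\alpha\bar U+\frac{4d(N+\epsilon)}{27\tau}+\frac{2\,\mathbb EF(0)}{T^2}.\tag{15}
$$

(iv) It remains to estimate $F$ independently of $L$. For $s\le L$, let $\rho_s(x)$ be the mean of the initial intensity over the cube of side $s$ centred at $x$, and let

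$$
\nu(s)=\mathbb E\langle(\rho_s-N)^2\rangle/N^2 .
$$

Spreading each mass element uniformly over such a cube shows that $W^2(r(0),\rho_s+\epsilon)\le\langle r\rangle\,d\,s^2/12$. We use $\rho_s+\epsilon$ as a competitor in (8). With (14) and the triangle inequality, this gives

$$
F(0)\le\frac{d\,s^2\langle r\rangle}{24}+\tau\langle h(\rho_s+\epsilon)\rangle,\qquad
F(t)\le4Ht^2+\frac{d\,s^2\langle r\rangle}{12}+\tau\langle h(\rho_s+\epsilon)\rangle .
$$

Suppose now that, for some $0<\delta\le1$ and some $s\le L$,

$$
\nu(s)\le\delta^2,\qquad s^2\le\delta\,\alpha NT^2,\qquad\alpha NT\ge1,\tag{16}
$$

and choose $\tau=\alpha NT^2/\delta$. We use (7), $d\le3$, $\mathcal E\ge1$, $\mathbb EH=\alpha N^2\mathcal E/2$ and $\overline{t^2}=T^2/6$. Up to terms that vanish as $\epsilon\to0$,

$$
\frac{\mathbb EF(0)}{N\tau}\le\frac{13}8\delta^2,\qquad
\frac{2\bar F}{N\tau}\le\frac23\mathcal E\delta+\frac72\delta^2\le5\mathcal E\delta.\tag{17}
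$$

After division by $d\alpha N^2$, the last two terms of (15) add up to at most $(4/27+13/4)\delta<4\delta$. To the same accuracy, then,

$$
\frac{\overline{G_-}}{N^2}\le R\equiv\bar\kappa+\frac{4\,\overline{\Omega^2}}{d\alpha N}+4\delta.\tag{18}
$$

(v) Finally we choose $G_-$. Since $Y$ carries $r$ onto $\sigma$, (7) and (8) give

$$
\langle r\,\sigma(Y)\rangle=\langle\sigma^2\rangle\le Z\equiv2N\langle r\rangle-N^2+2NF/\tau .
$$

Hölder's inequality and $\rho\le r$ yield $U\le G^{d/(d+1)}\langle r\sigma(Y)\rangle^{1/(d+1)}$. We may therefore take $G_-=U^{1+1/d}Z^{-1/d}$, which is continuous in time.

Hölder's inequality for the average (5) gives $\bar U^{1+1/d}\le\overline{G_-}\,\bar Z^{1/d}$, and (17) gives $\bar Z\le N^2(1+5\mathcal E\delta)$ in the limit $\epsilon\to0$. Letting $\epsilon\to0$, we reach our main result: **for every box and every ensemble satisfying (16),**

$$
\boxed{\ \bar\kappa^{\,1+1/d}\le(1+5\mathcal E\delta)^{1/d}\left[\bar\kappa+\frac{4\,\overline{\Omega^2}}{d\alpha N}+4\delta\right]\ }\tag{19}
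$$

If $\nu(s)$ becomes small at large $s$, uniformly in large boxes, then $\delta$ can be sent to zero as $T\to\infty$, and (19) becomes (1). Eliminating the bandwidth by means of (4), we obtain in this limit a closed bound:

$$
\bar\kappa^{\,1+1/d}+\Big(\frac2d-1\Big)\bar\kappa\le\frac{2\mathcal E}d.\tag{20}
$$

A second choice of $G_-$ gives information on the tail of the normalized intensity $I=\rho/N$. Let $\lambda>1$ and $m>0$. By (7) and (8), the mass sent to points where $\sigma>\lambda N$ is

$$
\langle\sigma\,\mathbf 1_{\sigma>\lambda N}\rangle\le\frac{\lambda}{(\lambda-1)^2}\,\frac{\langle(\sigma-N)^2\rangle}N\le\frac{\lambda}{(\lambda-1)^2}\,\frac{2F}\tau .
$$

Splitting the box according to whether $\sigma(Y)\le\lambda N$, we find

$$
\big\langle I\min(I,m)^{1+1/d}\big\rangle\le\lambda^{1/d}\frac G{N^2}+\frac{m^{1+1/d}\lambda}{(\lambda-1)^2}\,\frac{2F}{N\tau}.
$$

This is again a continuous lower bound for $G$. By (17) and (18), the average (5) of the left side is at most $\lambda^{1/d}R+5\mathcal E\delta\,m^{1+1/d}\lambda(\lambda-1)^{-2}$.

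Consider any sequence of boxes, ensembles and times along which $\delta\to0$, the numbers $\bar\kappa$ and $\mathcal E$ converge, and the distribution of $I$ over space, time and ensemble converges weakly to $P$. We pass to the limit by Fatou's lemma, and then let $m\to\infty$ and $\lambda\to1$. The result is

$$
\int I^{2+1/d}\,dP\le\bar\kappa+\frac2d(\mathcal E-\bar\kappa).\tag{21}
$$

*Random-phase initial conditions.* Let $A(x,0)=\sum_k\sqrt{n_k}\,g_ke^{ik\cdot x}$, with a rapidly decaying spectrum $n_k$. The $g_k$ are independent, and are either uniform on the unit circle, as in [3], or standard complex Gaussians. Define the correlation length by $\ell^d=L^d\sum_kn_k^2/N^2$. Then $\kappa_0=2-(\ell/L)^d$ in the first case and $\kappa_0=2$ in the second.

The field $A^*(-x,-t)$ solves (2) and has the same law as $A$. Hence $\kappa$ and $\Omega$ are even in time, and (5) is an average over $0\le t\le T$ with weight $2(T-t)/T^2$. If $\kappa(t)$ settles to a plateau, $\bar\kappa$ tends to that plateau.

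The Fourier coefficient of $\rho(x,0)-N$ at wave vector $q$ has mean square at most $\sum_kn_kn_{k+q}\le\sum_kn_k^2$. The squared Fourier multipliers of the cube average sum to $(L/s)^d$. Therefore $\nu(s)\le(\ell/s)^d$, and for fixed moduli we also have $\nu(L)=0$. Taking $s=\min(L,T\sqrt{\delta\alpha N})$, we see that for fixed moduli (16) holds in every box with

$$
\delta=\left(\frac{\ell^2}{\alpha NT^2}\right)^{d/(d+4)},\tag{22}
$$

as soon as $T$ exceeds $\ell/\sqrt{\alpha N}$ and $1/(\alpha N)$. For Gaussian amplitudes one takes the larger of (22) and $(\ell/L)^{d/2}$. The relevant time is thus the time that sound takes to cross one correlation length.

For a narrow band in a large box, $\mathcal E\to2$. The identity (4) then gives $\bar\kappa\le2$, while (20) gives upper bounds of approximately $1.56$, $1.59$ and $1.60$ for $d=1,2,3$.

The two-dimensional Gross-Pitaevskii equation is the simplest case. As $\delta\to0$, Eqs. (4), (20) and (21) reduce to

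$$
\bar\kappa\le\mathcal E^{2/3},\qquad
\overline{\Omega^2}\ge\frac{\alpha N}2\big(\mathcal E-\mathcal E^{2/3}\big),\qquad
\int I^{5/2}\,dP\le\mathcal E.\tag{23}
$$

For $\kappa_0=2$ these have three consequences.

- The averaged kurtosis is strictly below its Gaussian value whenever $\Omega_0^2<(\sqrt2-1)\alpha N$.
- However narrow the initial spectrum is, $\overline{\Omega^2}\ge0.2\,\alpha N$. The spectrum cannot stay frozen, and must reach the scale of the inverse healing length $\sqrt{\alpha N}$.
- The exponential law $e^{-I}$ has $\int I^{5/2}dP=15\sqrt\pi/8\simeq3.32$. Gaussian statistics is therefore impossible in the long-time average whenever $\Omega_0^2<0.66\,\alpha N$.

Some limits of the result should be stated. The time average is necessary, since a narrow-band Gaussian field violates (1) at $t=0$. Some decorrelation is necessary as well, since an ensemble of constant fields with Rayleigh amplitudes keeps $\kappa=2$ and $\Omega=0$ forever. The bound is one-sided, and we do not claim that its constants are optimal. Linear sound waves, which share their energy equally, have $\bar\kappa-1=(\mathcal E-1)/2$, whereas (20) allows $2(\mathcal E-1)/3$ as $\mathcal E\to1$. Condensation [8] may bring the kurtosis lower still. Finally, step (iii) needs a positive pressure and an elliptic dispersion, so the focusing and hyperbolic equations are not covered.

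In conclusion, local conservation of mass and momentum supplies a second relation between the kurtosis and the spectral bandwidth of defocusing NLS waves. Combined with the identity of [3], it proves that a strongly nonlinear incoherent field broadens its spectrum and lowers its kurtosis by a definite amount on time average. This holds in the non-integrable two- and three-dimensional equations, and in systems of any size.
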